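\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title{Sharp Stein Bounds for Skellam Approximation, with Application to Measurement Error in Subgraph Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The error in a subgraph count taken from a noisy network is a difference of two sums of dependent indicators. Balachandran, Kolaczyk and Viles approximated such differences by a Skellam$(\lambda_1,\lambda_2)$ distribution in Kolmogorov--Smirnov distance. They obtained the Stein factor $80/\lambda$ when $\lambda_1=\lambda_2=\lambda\ge1$, and conjectured a factor $C/(\lambda_1+\lambda_2)$ for large, nearly equal parameters. We prove that the factor is at most $1/\max(\lambda_1,\lambda_2)$ for all parameters. The conjecture therefore holds without restriction with $C=2$, and we show that this constant is optimal. For total variation distance, the known bound, due to Gan and Kolaczyk, contains a logarithm. We remove it by evaluating their Stein factor exactly: it equals $\E[1/(1+\max(N_1,N_2))]$, where $N_1,N_2$ are independent Poisson variables with means $\lambda_1,\lambda_2$. For both distances we also determine the asymptotically best constant in the resulting coupling inequality, in every regime. Applications are given to counts of edges and of higher-order subgraphs.
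\end{abstract}

\section{Introduction}

Networks are usually assembled from imperfect measurements, so that an analyst interested in a graph $G$ works with an estimate $\hat G$. If copies of a subgraph $H$ are counted in $\hat G$, the error $D_H$ in the count is the number of spurious copies less the number of missed copies. When mistakes are rare, each of these two numbers may be close to Poisson. This suggests approximating $D_H$ by a difference of independent Poisson variables, whose law is the Skellam distribution. The two numbers are generally dependent, however, and their means $\lambda_1$ and $\lambda_2$ are generally unequal.

Balachandran, Kolaczyk and Viles \cite{BKV} developed Stein's method for this problem. They bounded the Kolmogorov--Smirnov distance by a coupling cost multiplied by a Stein factor $\|\Delta f\|$, and showed that $\|\Delta f\|\le160/(2\lambda)$ if $\lambda_1=\lambda_2=\lambda\ge1$ \cite[Theorems 2 and 4]{BKV}. The bound $C/(\lambda_1+\lambda_2)$ for unequal parameters, which is needed for subgraphs other than edges, was left open \cite[Conjecture 5]{BKV}.

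Our contribution has three parts. Write $\Lambda=\lambda_1+\lambda_2$ and $\lambda_*=\max(\lambda_1,\lambda_2)$.
\begin{enumerate}
\item For all $\lambda_1,\lambda_2>0$ we prove that $\|\Delta f\|\le1/\lambda_*\le2/\Lambda$ (Theorem~\ref{thm:ks}).
\item For total variation distance we compute the Stein factor exactly. It is at most $(1-e^{-\lambda_*})/\lambda_*$ (Theorem~\ref{thm:tv}). Here the coupling cost must keep track of both counts, and we show that their difference alone does not suffice (Proposition~\ref{prop:parity}).
\item We determine the best constants in both coupling inequalities, up to a factor $1+o(1)$ as $\Lambda\to\infty$ (Theorems~\ref{thm:kssharp} and~\ref{thm:tvsharp}).
\end{enumerate}

The closest earlier work after \cite{BKV} is that of Gan and Kolaczyk \cite{GK}. They passed to a bivariate Stein equation, solved it by the generator method of Barbour \cite{B88}, and bounded the total variation Stein factor, for all parameters, by
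\begin{equation}\label{eq:GK}
\min\left\{1,\ \frac1{2\lambda_*^2}+\frac{\sqrt2\,\log^+(\sqrt2\lambda_*)}{\lambda_*}\right\}.
\end{equation}
We use their equation and their solution. For general bivariate test sets a logarithm is unavoidable \cite{B05}, so its removal here depends on the test sets being unions of diagonals. Skellam approximation for symmetric Markov dependent summands is studied in \cite{CL}. Three of our techniques have precedents in Poisson and compound Poisson approximation. Integral solutions of the kind we use appear in Barbour and Utev \cite{BU}. Showing that a kernel has only one positive entry is the classical route to the Poisson Stein factor \cite[Lemma 1.1.1]{BHJ}. R\"ollin \cite{R} perturbs the target law to show that Stein factors are needed in actual approximations.

Section~\ref{sec:bg} sets out notation and the two Stein equations. Section~\ref{sec:gen} states the general results, Section~\ref{sec:app} applies them to noisy networks, and Section~\ref{sec:disc} records what remains open. All proofs are in the appendix.

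\section{Background}\label{sec:bg}

\subsection{Notation and Assumptions}

Let $\{L_k\}$ and $\{M_k\}$ be finite collections of indicators, with arbitrary joint distribution and positive means $p_k=\E L_k$ and $q_k=\E M_k$. Put
\[
T=(T_1,T_2)=\Big(\sum_kL_k,\ \sum_kM_k\Big),\qquad U=T_1-T_2,\qquad
\lambda_1=\sum_kp_k,\qquad\lambda_2=\sum_kq_k .
\]
We assume that $\lambda_1,\lambda_2>0$ and write $\mu=\lambda_1-\lambda_2$. Let $N_1,N_2$ be Poisson with means $\lambda_1,\lambda_2$, independent of each other and of everything else. Then $W=N_1-N_2$ is Skellam$(\lambda_1,\lambda_2)$, with mean $\mu$ and variance $\Lambda$. We write $\pi(k)=\PP(W=k)$ and, for $A\subseteq\Z$,
\[
g_A(k)=1\{k\in A\}-\PP(W\in A).
\]
The distance $d_{TV}(U,W)$ is the supremum of $|\E g_A(U)|$ over all $A$, and $d_{KS}(U,W)$ is the supremum over half-lines $A=(-\infty,x]$.

We use two coupling costs. Let $e_1,e_2$ be the unit vectors, and consider variables with laws given by
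\begin{align*}
\law(U_k^{(L)}+1)&=\law(U\mid L_k=1),&\law(U_k^{(M)}-1)&=\law(U\mid M_k=1),\\
\law(T_k^{(L)}+e_1)&=\law(T\mid L_k=1),&\law(T_k^{(M)}+e_2)&=\law(T\mid M_k=1).
\end{align*}
Taking infima over all couplings, set
\begin{align*}
B_1&=\inf\Big\{\sum_kp_k\,\E|U-U_k^{(L)}|+\sum_kq_k\,\E|U-U_k^{(M)}|\Big\},\\
B_2&=\inf\Big\{\sum_kp_k\,\E\|T-T_k^{(L)}\|_1+\sum_kq_k\,\E\|T-T_k^{(M)}\|_1\Big\}.
\end{align*}
The cost used in \cite{BKV} is $B_1$, and $B_1\le B_2$. Throughout, $\|\cdot\|$ is the supremum norm, $\Delta$ is the forward difference, and $\Delta_1,\Delta_2$ are the forward differences in the two coordinates of $\Z_+^2$.

\subsection{Two Stein Equations}

The equation of \cite{BKV} is
\begin{equation}\label{eq:stein1}
\A f(k):=\lambda_1f(k+1)-kf(k)-\lambda_2f(k-1)=g_A(k),\qquad k\in\Z .
\end{equation}
Its solution is not unique. Let $\gamma(A)$ be the infimum of $\|\Delta f\|$ over all solutions, and let $\gamma=\sup_x\gamma((-\infty,x])$. Since
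\[
\E\A f(U)=\sum_kp_k\E\big[f(U+1)-f(U_k^{(L)}+1)\big]+\sum_kq_k\E\big[f(U_k^{(M)}-1)-f(U-1)\big],
\]
we have, as in \cite[Theorem 2]{BKV},
\begin{equation}\label{eq:coup1}
|\E g_A(U)|\le\gamma(A)B_1\qquad\text{and}\qquad d_{KS}(U,W)\le\gamma B_1 .
\end{equation}

For functions on $\Z_+^2$, define
\[
\delta_1f(x,y)=\lambda_1f(x,y)-xf(x-1,y),\qquad\delta_2f(x,y)=\lambda_2f(x,y)-yf(x,y-1).
\]
The bivariate equation is
\begin{equation}\label{eq:stein2}
\delta_1f_1(x,y)+\delta_2f_2(x,y)=g_A(x-y).
\end{equation}
Any solution satisfies
\begin{equation}\label{eq:coup2}
\E g_A(U)=\sum_kp_k\E\big[f_1(T)-f_1(T_k^{(L)})\big]+\sum_kq_k\E\big[f_2(T)-f_2(T_k^{(M)})\big],
\end{equation}
so that $|\E g_A(U)|\le B_2\max_{i,j}\|\Delta_jf_i\|$. The solution used in \cite{GK} is $f_i=\Delta_ih_A$, where
\begin{equation}\label{eq:h}
h_A(x,y)=-\int_0^1\E g_A(Z_s^{x,y})\,\frac{ds}s .
\end{equation}
Here $Z_s^{x,y}=\Bin(x,s)+\Bin(N_1,1-s)-\Bin(y,s)-\Bin(N_2,1-s)$, with the four binomials independent given $N_1,N_2$. This is the difference, at time $-\log s$, of two independent immigration--death processes started from $x$ and $y$.

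\section{General Results on Approximation by Skellam}\label{sec:gen}

\subsection{Controlling the Term $\|\Delta f\|$}

Our first result settles the conjecture of \cite{BKV}. The parameters need be neither large nor close to each other.

\begin{theorem}\label{thm:ks}
For all $\lambda_1,\lambda_2>0$ and every half-line $A=(-\infty,x]$, equation \eqref{eq:stein1} has a bounded solution with $\|\Delta f\|\le1/\max(\lambda_1,\lambda_2)$. Consequently,
\[
d_{KS}(U,W)\le\frac{B_1}{\max(\lambda_1,\lambda_2)}\le\frac{2B_1}{\lambda_1+\lambda_2}.
\]
\end{theorem}

The proof, in Section~\ref{pf:ks}, writes a solution on each side of $x$ as a monotone function plus an alternating one. The free parameter is chosen so that the alternating part is present only on a side where it decays. The largest increment then lies next to $x$, where the equation itself controls it.

To describe the true size of $\gamma$, let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\ell(t)=\int_0^\infty ye^{ty-y^2/2}dy=1+t\Phi(t)/\varphi(t)$. Let $\Psi_\theta(z,r)$ be the larger of
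\[
\sup_{t\le z}\Big[\Phi(-z)\ell(t)+|r|\frac{\varphi(t+2\theta)}{\varphi(z+2\theta)}\Big]
\quad\text{and}\quad
\sup_{t\ge z}\Big[\Phi(z)\ell(-t)+|1-r|\frac{\varphi(t+2\theta)}{\varphi(z+2\theta)}\Big],
\]
and put $\Gamma(\theta)=\sup_{z\in\mathbb R}\min_{r\in\mathbb R}\Psi_\theta(z,r)$.

\begin{theorem}\label{thm:kssharp}
For given $\lambda_1,\lambda_2$, the number $\gamma$ is the smallest $c$ such that $d_{KS}(U,W)\le cB_1$ for all collections of indicators with these parameters. As $\Lambda\to\infty$:
\begin{enumerate}
\item[(a)] if $|\mu|/\sqrt\Lambda\to\infty$, then $\lambda_*\gamma\to1$;
\item[(b)] if $\mu/\sqrt\Lambda\to\theta\in\mathbb R$, then $\Lambda\gamma\to\Gamma(\theta)\in[1,2]$.
\end{enumerate}
\end{theorem}

Taking $\lambda_1=\lambda+\lambda^{3/4}$ and $\lambda_2=\lambda$ in (a) shows that the constant $2$ in Theorem~\ref{thm:ks} cannot be lowered, even when $\lambda_1/\lambda_2\to1$. When $\lambda_1=\lambda_2$, part (b) identifies $\Gamma(0)$ as the asymptotically correct replacement for the constant $160$ of \cite{BKV}. A rough numerical evaluation, on which nothing below depends, gives $\Gamma(0)\approx1.07$.

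\subsection{A Stein Bound in Total Variation}

In Poisson approximation, the analogue of Theorem~\ref{thm:ks} holds in total variation. For the Skellam distribution this fails, because of parity.

\begin{proposition}\label{prop:parity}
Let $\lambda_1=\lambda_2=\lambda$. If $d_{TV}(U,W)\le cB_1$ for all collections of indicators with these parameters, then $c\ge(1-e^{-8\lambda})/(8\lambda\pi(0))$. This lower bound has order $\lambda^{-1/2}$ as $\lambda\to\infty$.
\end{proposition}

With $B_2$ in place of $B_1$, the order $1/\Lambda$ is recovered. The Stein factor can in fact be evaluated at every point.

\begin{theorem}\label{thm:tv}
For all $\lambda_1,\lambda_2>0$, all $(x,y)\in\Z_+^2$ and all $i,j\in\{1,2\}$,
\[
\sup_{A\subseteq\Z}|\Delta_i\Delta_jh_A(x,y)|=\kappa(x,y):=\E\,\frac1{1+\max(x+N_2,\ y+N_1)} .
\]
The uniform Stein factor is therefore exactly $\kappa:=\kappa(0,0)$, and
\[
d_{TV}(U,W)\le\kappa B_2\le\frac{1-e^{-\lambda_*}}{\lambda_*}\,B_2 .
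\]
\end{theorem}

The number $\kappa$ is the quantity bounded by \eqref{eq:GK}. As $\lambda_2\to0$ it tends to the classical Poisson factor $(1-e^{-\lambda_1})/\lambda_1$.

Theorem~\ref{thm:tv} is exact for the solution \eqref{eq:h}, but \eqref{eq:stein2} has other solutions. Using them gains a further factor of up to two, and asymptotically nothing more can be gained.

\begin{theorem}\label{thm:tvsharp}
For given $\lambda_1,\lambda_2$, let $c_{TV}$ be the smallest $c$ such that $d_{TV}(U,W)\le cB_2$ for all collections of indicators with these parameters. Then $\Lambda c_{TV}\to1$ as $\Lambda\to\infty$, uniformly in $\lambda_1/\lambda_2$.
\end{theorem}

\section{Application of General Results to Counting Subgraphs}\label{sec:app}

Let $G=(V,E)$ be a fixed graph on $n_v$ vertices, and let $Y_{ij}$ indicate that $\{i,j\}$ is an edge of $\hat G$. A non-edge of $G$ is wrongly included with probability $\alpha_{ij}$, and an edge is missed with probability $\beta_{ij}$. For each copy $H'$ of $H$ in the complete graph on $V$, put $X_{H'}=\prod_{\{i,j\}\in E(H')}Y_{ij}$. Take the $L$'s to be the $X_{H'}$ with $H'\not\subseteq G$, and the $M$'s to be the $1-X_{H'}$ with $H'\subseteq G$. Then $U=D_H$.

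\subsection{Edge Counts Under Independent Edge Noise}

For independent indicators, the pointwise form of Theorem~\ref{thm:tv} gives the exact analogue of the Poisson upper bound of Barbour and Hall \cite{BH}.

\begin{corollary}\label{cor:ind}
If all the $L_k$ and $M_k$ are independent, then
\[
d_{TV}(U,W)\le\frac{1-e^{-\Lambda}}{\Lambda}\Big(\sum_kp_k^2+\sum_kq_k^2\Big).
\]
\end{corollary}

For edge counts with independent errors at constant rates $\alpha,\beta$, the distance is thus at most $(\lambda_1\alpha+\lambda_2\beta)/\Lambda$. The estimated edge count need not be unbiased.

\subsection{Dependent Noise and Higher-Order Subgraphs}

Following \cite{BKV}, we consider indicators with the following \emph{monotone} couplings. For each $k$, conditioning on $L_k=1$ can be realized by raising other $L$'s and lowering $M$'s, and conditioning on $M_k=1$ by raising other $M$'s and lowering $L$'s. By Strassen's theorem, such couplings exist if the $L_k$ and the $1-M_k$ together form an associated family (see \cite[Chapter 2]{BHJ}).

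\begin{corollary}\label{cor:mono}
If monotone couplings exist, then
\[
d_{TV}(U,W)\le\frac{1-e^{-\lambda_*}}{\lambda_*}\Big\{\Var U-\Lambda+2\sum_kp_k^2+2\sum_kq_k^2\Big\}.
\]
This applies to $U=D_H$, for every $G$ and $H$, whenever the $Y_{ij}$ are independent or associated.
\end{corollary}

The sums of squares do not appear in the corresponding Kolmogorov--Smirnov statement of \cite{BKV}. Such terms are necessary, since $\Var U<\Lambda$ for independent indicators.

Here is a higher-order example, in which the bound is uniform in $\lambda_1$ and $\lambda_2$.

\begin{corollary}\label{cor:tri}
Let $H$ be a triangle. Suppose that $G$ has $n_v\ge4$ vertices, maximum degree $d$, at least one triangle and no $4$-cycle. Under independent errors with constant rates $\alpha,\beta\in(0,1)$,
\[
d_{TV}(D_H,W)\le24\,d\alpha+12\,n_v\alpha^2+2\max(\alpha,3\beta).
\]
\end{corollary}

\section{Discussion}\label{sec:disc}

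Skellam approximation has Stein factors of the same order as Poisson approximation, with the variance $\lambda_1+\lambda_2$ in place of the Poisson mean. For half-lines it is enough to couple the difference of the two counts, while for general sets the two counts are coupled jointly. Under monotone dependence, both costs are controlled by the same variance calculation.

We have not decided whether $d_{TV}(U,W)\le\Lambda^{-1}(1-e^{-\Lambda})B_2$ holds for all parameters and all forms of dependence. Our results give this inequality within a factor of two in general (Theorem~\ref{thm:tv}) and within a factor $1+o(1)$ as $\Lambda\to\infty$ (Theorem~\ref{thm:tvsharp}). Corollary~\ref{cor:ind} attains the exact factor for independent indicators.

\section{Appendix}

Throughout the appendix we write $a=\lambda_1$ and $b=\lambda_2$.

\subsection{Proof of Theorem~\ref{thm:ks}}\label{pf:ks}

We may take $x$ to be an integer. If $f$ solves \eqref{eq:stein1} for $(a,b,x)$, then $k\mapsto f(-k)$ solves it for $(b,a,-x-1)$. We call this \emph{reflection}. It allows us to assume $a\ge b$, which we use only in Step 5.

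\medskip\noindent\emph{Step 1: the shape of $\pi$.}
The Poisson identity $\E N_i\psi(N_i)=\lambda_i\E\psi(N_i+1)$ gives
\begin{equation}\label{eq:rec}
a\pi(k-1)=k\pi(k)+b\pi(k+1).
\end{equation}
The sequence $\pi$ is positive, and it is log-concave as a convolution of log-concave sequences. If $\pi(k)<\pi(k-1)$, then also $\pi(k+1)<\pi(k)$, and \eqref{eq:rec} gives $a<k+b$. Together with the same argument for $-W$, this shows that
\begin{equation}\label{eq:mode}
\pi(k)\ge\pi(k-1)\ \text{ for }k\le\mu,\qquad\pi(k)\ge\pi(k+1)\ \text{ for }k\ge\mu .
\end{equation}

\medskip\noindent\emph{Step 2: the solutions.}
Let $\rho(t)=\exp\{a(1-t)+b(1-1/t)\}$ and define
\[
u(k)=\int_1^\infty t^{k-1}\rho(t)\,dt,\qquad w(k)=\int_0^1t^{k-1}\rho(t)\,dt,\qquad v(k)=(-1)^k\pi(-k).
\]
Since $(at^k-kt^{k-1}-bt^{k-2})\rho(t)=-(t^k\rho(t))'$, we have $\A u=1$ and $\A w=-1$. By \eqref{eq:rec}, $\A v=0$. So the two-dimensional kernel of $\A$ is spanned by the alternating function $v$ and the positive function $u+w$. From the integrals, $\Delta u$ is positive and increasing, $-\Delta w$ is positive and decreasing, and $\Delta(u+w)$ is unbounded in both directions. By \eqref{eq:mode},
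\begin{equation}\label{eq:vmono}
|\Delta v(k)|=\pi(-k)+\pi(-k-1)\quad\text{is}\quad
\begin{cases}\text{nondecreasing on }\{k\le-\mu-1\},\\ \text{nonincreasing on }\{k\ge-\mu\}.\end{cases}
\end{equation}

Put $F=\PP(W\le x)$ and $\bar F=1-F$. The right side of \eqref{eq:stein1} is $\bar F$ for $k\le x$ and $-F$ for $k>x$. Hence $f$ is a solution with bounded increments if and only if $f-\bar Fu$ is a multiple of $v$ on $\{k\le x+1\}$ and $f-Fw$ is a multiple of $v$ on $\{k\ge x\}$.

To match these two descriptions, let $I_f(k)=a\pi(k)f(k+1)+b\pi(k+1)f(k)$. By \eqref{eq:rec}, $\pi(k)\A f(k)=I_f(k)-I_f(k-1)$. Summing over $k\le x$ for $u$ and $v$, and over $k>x$ for $w$, gives $I_u(x)=F$, $I_v(x)=0$ and $I_w(x)=\bar F$. Thus $I_{\bar Fu-Fw}(x)=0$, and so $\bar Fu-Fw$ agrees on $\{x,x+1\}$ with some multiple $\tilde v$ of $v$. The solutions with bounded increments are therefore exactly the functions
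\begin{equation}\label{eq:sol}
f(k)=\begin{cases}\bar Fu(k)-r\tilde v(k),&k\le x+1,\\ Fw(k)+(1-r)\tilde v(k),&k\ge x,\end{cases}\qquad r\in\mathbb R,
\end{equation}
and all of them are bounded. Moreover,
\[
J:=\Delta\tilde v(x)=\bar F\Delta u(x)+F|\Delta w(x)|>0 .
\]
Since $\tilde v$ alternates in sign, $\tilde v(x)<0$ and $\Delta\tilde v(x\pm1)<0$.

\medskip\noindent\emph{Step 3: the case $x+1\ge-\mu$.}
Take $r=0$. For $k\le x$ we have $0<\Delta f(k)\le\bar F\Delta u(x+1)$. For $k\ge x+1$, \eqref{eq:vmono} gives
\[
|\Delta f(k)|\le F|\Delta w(x+1)|+|\Delta\tilde v(x+1)|=-\Delta f(x+1).
\]
The function $f-\bar Fu$ vanishes at $x$ and $x+1$, and $\A(f-\bar Fu)(x+1)=-1$. Therefore
\begin{equation}\label{eq:right}
\bar F\Delta u(x+1)-\Delta f(x+1)=1/a .
\end{equation}
The two upper bounds just found are nonnegative and sum to $1/a$, so $\|\Delta f\|\le1/a$.

\medskip\noindent\emph{Step 4: the case $x+1<-\mu$.}
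Take $r=1$, and put
\[
n=-x>\mu+1,\qquad Q=-\Delta f(x)=F|\Delta w(x)|,\qquad P=\Delta f(x-1)=\bar F\Delta u(x-1)+sJ,
\]
where
\[
s=\frac{|\Delta\tilde v(x-1)|}{J}=\frac{\pi(n+1)+\pi(n)}{\pi(n)+\pi(n-1)}\in\Big[\frac{\pi(n+1)}{\pi(n)},\,1\Big].
\]
The range of $s$ follows from log-concavity and \eqref{eq:mode}. By the monotonicity properties in Step 2, $|\Delta f(k)|\le Q$ for $k\ge x$ and $|\Delta f(k)|\le P$ for $k\le x-1$. So $\|\Delta f\|=\max(P,Q)$. Since $J=Q+\bar F\Delta u(x)$,
\begin{equation}\label{eq:PQ}
sQ\le P\le Q+\bar F\{\Delta u(x)+\Delta u(x-1)\}.
\end{equation}
Subtracting \eqref{eq:stein1} at $x+1$ from \eqref{eq:stein1} at $x$ gives
\begin{equation}\label{eq:left}
1=a|\Delta f(x+1)|+(n-1)Q+f(x)+bP .
\end{equation}
As $f(x)=Q+Fw(x+1)\ge Q$, it follows that
\begin{equation}\label{eq:Q}
1\ge a|\Delta f(x+1)|+(n+bs)Q .
\end{equation}
By \eqref{eq:rec} and \eqref{eq:mode}, $n+bs\ge a\pi(n-1)/\pi(n)\ge a$. Hence $Q\le1/a$.

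\medskip\noindent\emph{Step 5: the bound on $P$ when $\mu\ge0$.}
The identity $\A u(x)=\A u(x-1)$ gives
\[
u(x)=a\Delta u(x)+(n+1)\Delta u(x-1)-b\Delta u(x-2)\ge\mu\{\Delta u(x)+\Delta u(x-1)\}.
\]
Also $f(x)=\bar Fu(x)-\tilde v(x)\ge\bar Fu(x)$. By \eqref{eq:PQ} and \eqref{eq:left},
\[
\mu P\le\mu Q+f(x)\le(n-1)Q+f(x)\le1-bP ,
\]
so $P\le1/a$. Thus $\|\Delta f\|\le1/a$ in both cases, and \eqref{eq:coup1} completes the proof.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:kssharp} and Proposition~\ref{prop:parity}}

We first turn signed perturbations into collections of indicators. Write $\langle\nu,f\rangle=\sum\nu f$. Lipschitz constants on $\Z_+^2$ refer to the $\ell^1$ metric.

\begin{lemma}\label{lem:pert}
Let $\nu:\Z_+^2\to\mathbb R$ have finite support, with $\langle\nu,x-a\rangle=\langle\nu,y-b\rangle=0$. If $|\E g_A(U)|\le cB_2$ for all collections with parameters $a,b$, then
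\[
|\langle\nu,g_A(x-y)\rangle|\le c\Big(\sup_f|\langle\nu,\delta_1f\rangle|+\sup_f|\langle\nu,\delta_2f\rangle|\Big),
\]
where the suprema are over $1$-Lipschitz $f$. If the hypothesis holds with $B_1$, then $f$ may be restricted to functions of $x-y$.
\end{lemma}

\begin{proof}
Let $\beta_n=\Bin(n,a/n)\otimes\Bin(n,b/n)$. For a small fixed $\varepsilon>0$ and all large $n$, the measure $(1-\varepsilon\langle\nu,1\rangle)\beta_n+\varepsilon\nu$ is a probability law on $\{0,\dots,n\}^2$ with mean $(a,b)$. Let $T$ have this law. Given $T$, let $\{k:L_k=1\}$ and $\{k:M_k=1\}$ be independent uniform subsets of $\{1,\dots,n\}$ of sizes $T_1$ and $T_2$.

For every $k$ we then have $a\E[f(T)-f(T_k^{(L)})]=\E\delta_1f(T)$ and $b\E[f(T)-f(T_k^{(M)})]=\E\delta_2f(T)$. Kantorovich--Rubinstein duality gives
\[
B_2=\sup_f|\E\delta_1f(T)|+\sup_f|\E\delta_2f(T)|,
\]
and the same formula for $B_1$ with functions of $x-y$. For $1$-Lipschitz $f$ we have $|\langle\beta_n,\delta_if\rangle|\le\lambda_i^2/n$. Also $\E g_A(U)\to\varepsilon\langle\nu,g_A(x-y)\rangle$. Let $n\to\infty$ and divide by $\varepsilon$.
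\end{proof}

\begin{lemma}\label{lem:dual}
If $|\E g_A(U)|\le cB_1$ for all collections with parameters $a,b$, then $\gamma(A)\le c$.
\end{lemma}

\begin{proof}
The set $\mathcal K=\{\A f:\|\Delta f\|\le c\}$ is convex and symmetric. It is closed in the product topology of $\mathbb R^{\Z}$, being the sum of a compact set (from the $f$ with $f(0)=0$) and the line spanned by $\A1(k)=\mu-k$. Suppose that $g_A\notin\mathcal K$. The Hahn--Banach theorem gives a finitely supported $\tau:\Z\to\mathbb R$ with
\[
\langle\tau,\mu-k\rangle=0\qquad\text{and}\qquad\langle\tau,g_A\rangle>c\sup_{\|\Delta f\|\le1}|\langle\tau,\A f\rangle| .
\]
Using two points on each of finitely many diagonals, choose $\nu$ so that, for all $k$,
\[
\sum_{x-y=k}\nu(x,y)=\tau(k),\qquad\sum_{x-y=k}y\,\nu(x,y)=b\,\tau(k+1).
\]
Then $\nu$ satisfies the conditions of Lemma~\ref{lem:pert}. For $\bar f(x,y)=f(x-y+1)$, substitution gives $\langle\nu,\delta_2\bar f\rangle=0$ and $\langle\nu,\delta_1\bar f\rangle=\langle\tau,\A f\rangle$. This contradicts Lemma~\ref{lem:pert}.
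\end{proof}

Lemma~\ref{lem:dual} and \eqref{eq:coup1} prove the first assertion of Theorem~\ref{thm:kssharp}.

\medskip\noindent\emph{Part (a).}
Assume $a>b$, take $x=-1$, and let $f_0$ be the solution from Step 3. For $t\ge1$ we have $\rho(t)\le e^{-\mu(t-1)}$, so $\Delta u(0)\le\mu^{-2}$. By \eqref{eq:right}, $|\Delta f_0(0)|\ge1/a-\mu^{-2}$.

Any solution with $\|\Delta f\|\le1/a$ has the form $f_0+cv$, where $|c|\,\|\pi\|\le|c|\,\|\Delta v\|\le2/a$. Chebyshev's inequality gives $\|\pi\|\ge3/(16\sqrt\Lambda+4)$. By \eqref{eq:mode}, $|\Delta v(0)|\le2\pi(0)$ and
\[
\Lambda\ge\pi(0)\sum_{0\le k\le\mu}(\mu-k)^2\ge\pi(0)\mu^3/3 .
\]
Hence $a|\Delta f(0)|\ge1-\Lambda/\mu^2-O(\Lambda^{3/2}/\mu^3)\to1$. Theorem~\ref{thm:ks} gives the matching upper bound.

\medskip\noindent\emph{Part (b).}
Write $\sigma=\sqrt\Lambda$, $x=\mu+z\sigma$, $k=\mu+t\sigma$ and $\psi(y)=e^y-1-y$. A change of variable gives
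\[
\Lambda\Delta u(k)=\int_0^\infty\sigma(e^{y/\sigma}-1)\exp\{ty-a\psi(y/\sigma)-b\psi(-y/\sigma)\}\,dy .
\]
Here $\psi\ge0$, $\psi(y)\ge y^2/2$ for $y\ge0$, and $a/\Lambda\to1/2$. By dominated convergence, $\Lambda\Delta u(k)-\ell(t)\to0$ locally uniformly in $t$. By monotonicity and $\ell(-\infty)=0$, the convergence is uniform for $t$ bounded above. Likewise $\Lambda|\Delta w(k)|-\ell(-t)\to0$ uniformly for $t$ bounded below. The local limit theorem gives $\sigma\pi(-k)-\varphi(t+2\theta)\to0$ uniformly in $k$.

Suppose first that $z\to z_0\in\mathbb R$. Then $F\to\Phi(z_0)$ and
\[
\Lambda J\to\Phi(-z_0)\ell(z_0)+\Phi(z_0)\ell(-z_0)=1 .
\]
So $\Lambda|\Delta\tilde v(k)|-\varphi(t+2\theta)/\varphi(z_0+2\theta)\to0$ uniformly in $k$. Since $\Delta\tilde v$ alternates in sign, the solution \eqref{eq:sol} satisfies $\Lambda\|\Delta f\|\to\Psi_\theta(z_0,r)$, uniformly for bounded $r$. Large $|r|$ can be ignored, because $|\Delta f(x)|\ge(|r|-1)J$. Therefore
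\[
\Lambda\gamma((-\infty,x])\to\min_r\Psi_\theta(z_0,r).
\]
This limit is at least $1$, since at $t=z_0$ the two expressions defining $\Psi_\theta$ sum to $1+|r|+|1-r|\ge2$.

By passing to subsequences, it remains to show that $\Lambda\gamma((-\infty,x])\le1+o(1)$ when $|z|\to\infty$. By reflection we may assume $z\to-\infty$. Then Step 4 eventually applies, with $n\to\infty$, and \eqref{eq:PQ} gives $P\le Q+o(1/\Lambda)$.

Let $\xi=\Delta w(x)/\Delta w(x-1)>0$. The Cauchy--Schwarz inequality, applied to the integral for $-\Delta w$, gives $|\Delta f(x+1)|\ge\xi Q$. So $1/Q\ge a\xi+n+bs$ by \eqref{eq:Q}. Next, $f-Fw$ vanishes at $x$ and $x+1$, and $\A(f-Fw)(x)=1$. This gives $P+Q/\xi=1/b$, so $1/Q\ge b/\xi+bs$. Averaging the two bounds,
\[
1/Q\ge\sqrt{ab}+n/2+bs .
\]
Finally, \eqref{eq:rec} at $n+1$ and log-concavity give $a\le s(n+1+bs)$, and hence $ab\le(bs+(n+1)/2)^2$. Thus $1/Q\ge2\sqrt{ab}-1/2\sim\Lambda$, as required. The bound $\Gamma(\theta)\le2$ follows from Theorem~\ref{thm:ks}.\hfill$\square$

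\medskip\noindent\emph{Proof of Proposition~\ref{prop:parity}.}
Let $A=2\Z$, and let $f$ solve \eqref{eq:stein1} with bounded increments. Multiply the equation by $(-1)^k\pi(k)$ and sum over $k$. Since $\E(-1)^W=e^{-4\lambda}$, the right side becomes $(1-e^{-8\lambda})/2$. By \eqref{eq:rec} and summation by parts, the left side becomes
\[
-2\lambda\sum_k(-1)^k\{\pi(k-1)-\pi(k+1)\}f(k)=2\lambda\sum_k(-1)^k\{\pi(k)-\pi(k+1)\}\Delta f(k).
\]
By \eqref{eq:mode}, this is at most $4\lambda\pi(0)\|\Delta f\|$. Lemma~\ref{lem:dual} now gives the bound on $c$, and $\pi(0)$ has order $\lambda^{-1/2}$ by the local limit theorem.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:tv}}

The proof rests on the following calculation.

\begin{lemma}\label{lem:kernel}
For integers $m,n\ge0$, let $R_s$ be the sum of independent $\Bin(m,s)$ and $\Bin(n,1-s)$ variables, and let
\[
K(l)=\int_0^1s\,\{2\PP(R_s=l)-\PP(R_s=l-1)-\PP(R_s=l+1)\}\,ds .
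\]
Then $K(m)=1/(1+\max(m,n))$, and $K(l)\le0$ for all $l\ne m$.
\end{lemma}

\begin{proof}
Consider the polynomial
\[
\Theta_{m,n}(z)=(z-1)\int_0^1(1-s+sz)^m(s+(1-s)z)^n\,ds=\int_1^z\xi^m(1+z-\xi)^n\,d\xi .
\]
With $M=m+n+1$, an antiderivative of the last integrand is $\frac{m!\,n!}{M!}\sum_{l>m}\binom Ml\xi^l(1+z-\xi)^{M-l}$. Hence
\[
\Theta_{m,n}(z)=\sum_{l=0}^M\frac{m!\,n!}{l!\,(M-l)!}\big(1\{l>m\}-1\{l\le n\}\big)z^l .
\]
On the other hand, the definition gives
\[
\Theta_{m,n}(z)-\Theta_{m+1,n}(z)=-(z-1)^2\int_0^1s\,\E z^{R_s}ds=\sum_lK(l-1)z^l .
\]
So $K(l-1)$ vanishes unless $0\le l\le M+1$. In that range it equals $\frac{m!\,n!}{l!\,(M+1-l)!}$ times
\[
(M+1-l)\big(1\{l>m\}-1\{l\le n\}\big)-(m+1)\big(1\{l>m+1\}-1\{l\le n\}\big).
\]
For $l\ne m+1$ this expression is $(n+1-l)(1\{l>m\}-1\{l\le n\})$, which is nonpositive both for $l\le n$ and for $l>n$. For $l=m+1$ it is $1+\min(m,n)$, and the prefactor is $1/((m+1)(n+1))$.
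\end{proof}

Increasing $x$ by one adds an independent Bernoulli$(s)$ variable to $Z_s=Z_s^{x,y}$, and increasing $y$ by one subtracts such a variable. Define
\[
K_{x,y}(k)=\int_0^1s\,\{2\PP(Z_s=k)-\PP(Z_s=k-1)-\PP(Z_s=k+1)\}\,ds ,
\]
so that $\sum_kK_{x,y}(k)=0$. It follows from \eqref{eq:h} that, at the point $(x,y)$,
\[
\Delta_1^2h_A=\sum_{k\in A-1}K_{x,y}(k),\qquad
\Delta_1\Delta_2h_A=-\sum_{k\in A}K_{x,y}(k),\qquad
\Delta_2^2h_A=\sum_{k\in A+1}K_{x,y}(k).
\]
Now condition on $N_1,N_2$, and count failures instead of successes in the two binomials that are subtracted in $Z_s$. This shows that $Z_s$ has the conditional law of
\[
\Bin(x+N_2,\,s)+\Bin(y+N_1,\,1-s)-y-N_2 .
\]
Apply Lemma~\ref{lem:kernel} with $m=x+N_2$ and $n=y+N_1$. The only positive entry of the conditional kernel is at $k=m-y-N_2=x-y$, a location that does not depend on $N_1,N_2$. Taking expectations, $K_{x,y}(x-y)=\kappa(x,y)$ and $K_{x,y}(k)\le0$ for $k\ne x-y$. Since $K_{x,y}$ sums to zero, its largest absolute sum over a set is $\kappa(x,y)$. This proves the formula.

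Finally, $\kappa(x,y)\le\kappa\le\E[1/(1+N_i)]=(1-e^{-\lambda_i})/\lambda_i$ for $i=1,2$, and \eqref{eq:coup2} gives the bound on $d_{TV}$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:tvsharp}}

\emph{Lower bound.} In Lemma~\ref{lem:pert}, let $\nu$ have masses $a$, $b$ and $1-\Lambda$ at $(1,0)$, $(0,1)$ and $(0,0)$. Then
\[
|\langle\nu,\delta_if\rangle|=\lambda_i\,|a\Delta_1f(0,0)+b\Delta_2f(0,0)|\le\lambda_i\Lambda .
\]
For $A=\{-1,1\}$ we have $\langle\nu,g_A(x-y)\rangle\ge\Lambda-1$. Hence $c_{TV}\ge(\Lambda-1)/\Lambda^2$.

\medskip\noindent\emph{Upper bound.} Fix $\varepsilon\in(0,1/4)$. If $\min(a,b)\le\varepsilon\Lambda$, then Theorem~\ref{thm:tv} gives $\Lambda c_{TV}\le1/(1-\varepsilon)$. So assume $a,b>\varepsilon\Lambda$. Implied constants below depend only on $\varepsilon$.

Fix $A$, and write $g(x,y)=g_A(x-y)$ and $f_i=\Delta_ih_A$. By \cite[Theorem 2.2]{GK}, $\|f_i\|\le\sqrt{2/(e\lambda_*)}$. Also $\E[1/(1+x+N_2)]=\int_0^1s^xe^{-b(1-s)}ds\le1/(x+b)$, and similarly for $y+N_1$. So Theorem~\ref{thm:tv} gives
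\begin{equation}\label{eq:local}
|\Delta_jf_i(x,y)|\le1/\max(x+b,\ y+a).
\end{equation}
This is good enough except where both $x$ and $y$ are well below their means. We construct a second solution for that region and then join the two.

\medskip\noindent\emph{Step 1: the Poisson solution operators.}
Let $\Pi_i$ denote averaging of coordinate $i$ over the law of $N_i$. The operators $\delta_1,\delta_2$ commute and are injective, and $\Pi_i\delta_i=0$ on bounded functions. For bounded $\psi$, let $S_i\psi$ be the unique solution of $\delta_iS_i\psi=\psi-\Pi_i\psi$. With $\operatorname{osc}\psi=\sup\psi-\inf\psi$, we have
\begin{equation}\label{eq:poisson}
\|S_1\psi\|\le\frac{\operatorname{osc}\psi}{\sqrt a},\qquad
\|\Delta_1S_1\psi\|\le\frac{\operatorname{osc}\psi}{a},\qquad
|S_1\psi(x,y)|\le\frac{\operatorname{osc}\psi}{a-x}\quad(x<a),
\end{equation}
and likewise for $S_2$. The first two bounds are the classical Poisson Stein factors \cite[Lemma 1.1.1]{BHJ}, extended from indicators by integrating over level sets. The third follows from the defining equation by induction on $x$. The identity $\Delta_i\delta_i\psi=\delta_i\Delta_i\psi-\psi$ and uniqueness give
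\begin{equation}\label{eq:comm}
\Delta_iS_i\psi=S_i(\Delta_i\psi+S_i\psi).
\end{equation}

\medskip\noindent\emph{Step 2: a second solution.}
Both $(S_1g,\,S_2\Pi_1g)$ and $(S_1\Pi_2g,\,S_2g)$ solve \eqref{eq:stein2}. Hence so does
\[
\tilde f_1=\frac{aS_1g+bS_1\Pi_2g}\Lambda,\qquad\tilde f_2=\frac{aS_2\Pi_1g+bS_2g}\Lambda .
\]
We have $|\Delta_1S_1g|\le1/a$ and $\Delta_2S_1\Pi_2g=0$. Since $\Delta_2g(x,y)=-\Delta_1g(x,y+1)$, \eqref{eq:comm} gives
\[
\Delta_2S_1g(x,y)=(S_1S_1g-\Delta_1S_1g)(x,y+1),\qquad
\Delta_1S_1\Pi_2g=S_1(\Delta_1\Pi_2g+S_1\Pi_2g).
\]
The functions $S_1g$, $S_1\Pi_2g$ and $\Delta_1\Pi_2g$ are all $O(\Lambda^{-1/2})$, the last because $d_{TV}(N_2,N_2+1)=O(b^{-1/2})$. Apply \eqref{eq:poisson}, and argue symmetrically for $\tilde f_2$. We obtain $\tilde f_i=O(\Lambda^{-1/2})$ and $\Delta_j\tilde f_i=O(\Lambda^{-1})$ everywhere, and
\begin{equation}\label{eq:corner}
|\Delta_j\tilde f_i(x,y)|\le\Lambda^{-1}+O(\Lambda^{-3/2})\qquad\text{if }x\le a-\varepsilon\Lambda\text{ and }y\le b-\varepsilon\Lambda .
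\end{equation}

\medskip\noindent\emph{Step 3: joining the solutions.}
The differences $d_i=\tilde f_i-f_i$ satisfy $\delta_1d_1+\delta_2d_2=0$, with $d_i=O(\Lambda^{-1/2})$ and $\Delta_jd_i=O(\Lambda^{-1})$. Applying $\Pi_1$ and using the injectivity of $\delta_2$ gives $\Pi_1d_2=0$. Put $\omega=-S_1d_2$. Then $\delta_1\omega=-d_2$ and $\delta_1(\delta_2\omega-d_1)=0$, so $\delta_2\omega=d_1$. By \eqref{eq:poisson} and the identity $\Delta_2\omega=-S_1\Delta_2d_2$,
\[
\omega=O(\Lambda^{-1}),\qquad\Delta_j\omega=O(\Lambda^{-3/2}).
\]
Fix a smooth $\zeta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define
\[
\chi(x,y)=\zeta\Big(\frac{a-x}{\varepsilon\Lambda}\Big)\zeta\Big(\frac{b-y}{\varepsilon\Lambda}\Big),\qquad
\hat f_1=f_1+\delta_2(\chi\omega),\qquad\hat f_2=f_2-\delta_1(\chi\omega).
\]
Since $\delta_1$ and $\delta_2$ commute, $(\hat f_1,\hat f_2)$ solves \eqref{eq:stein2}. Moreover,
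\[
\hat f_1(x,y)=(f_1+\chi d_1)(x,y)+y\,\Delta_2\chi(x,y-1)\,\omega(x,y-1),
\]
and similarly for $\hat f_2$. The first and second differences of $\chi$ are $O(\Lambda^{-1})$ and $O(\Lambda^{-2})$, and the last term vanishes for $y>b+1$. It follows that
\[
\Delta_j\hat f_i=(1-\chi)\Delta_jf_i+\chi\,\Delta_j\tilde f_i+O(\Lambda^{-3/2}).
\]
Where $\chi>0$, the bound \eqref{eq:corner} applies. Where $\chi<1$, the right side of \eqref{eq:local} is at most $1/((1-2\varepsilon)\Lambda)$. By \eqref{eq:coup2}, $\Lambda c_{TV}\le1/(1-2\varepsilon)+O(\Lambda^{-1/2})$. Let $\Lambda\to\infty$ and then $\varepsilon\to0$.\hfill$\square$

\subsection{Proofs of Corollaries~\ref{cor:ind}--\ref{cor:tri}}

\emph{Corollary~\ref{cor:ind}.} Take $T_k^{(L)}=T-L_ke_1$, which is independent of $L_k$. The $k$th term of the first sum in \eqref{eq:coup2} is then $p_k^2\,\E\Delta_1^2h_A(T_k^{(L)})$. By Theorem~\ref{thm:tv},
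\[
\E|\Delta_1^2h_A(T_k^{(L)})|\le\E\frac1{1+T_2+N_1}=\int_0^1\E s^{T_2+N_1}ds\le\int_0^1e^{-\Lambda(1-s)}ds=\frac{1-e^{-\Lambda}}\Lambda .
\]
The second sum is handled in the same way, using $T_1+N_2$.\hfill$\square$

\medskip\noindent\emph{Corollary~\ref{cor:mono}.} Under the monotone couplings,
\[
\|T-T_k^{(L)}\|_1\le U_k^{(L)}-U+2L_k,\qquad\|T-T_k^{(M)}\|_1\le U-U_k^{(M)}+2M_k .
\]
Also $p_k\E[U_k^{(L)}-U]=\Cov(L_k,U)-p_k$ and $q_k\E[U-U_k^{(M)}]=-\Cov(M_k,U)-q_k$. Summing over $k$ bounds $B_2$ by the expression in braces, and Theorem~\ref{thm:tv} applies. The last assertion holds because independent variables are associated, and increasing functions of associated variables, such as the $X_{H'}$, are associated \cite{EPW}.\hfill$\square$

\medskip\noindent\emph{Corollary~\ref{cor:tri}.} The expression in braces in Corollary~\ref{cor:mono} equals
\[
\sum_{H'\ne H''}\Cov(X_{H'},X_{H''})+\sum_kp_k^2+\sum_kq_k^2 ,
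\]
and the sums of squares total at most $\Lambda\max(\alpha,3\beta)$. Distinct triangles are independent unless they have the form $\{i,j,k\}$ and $\{i,j,l\}$. In that case their covariance is $\Var(Y_{ij})\,w_kw_l$, where $w_k=\E Y_{ik}\,\E Y_{jk}$.

As $G$ has no $4$-cycle, we may label the two triangles so that $l$ is not a common neighbor of $i$ and $j$ in $G$. The sum of $w_l$ over such $l$ is at most $2d\alpha+n_v\alpha^2$. The factor $\Var(Y_{ij})w_k$ is at most the error probability of the triangle $\{i,j,k\}$. Indeed, that probability is $w_k\E Y_{ij}$ if the triangle is not in $G$, and it is at least $\beta$ otherwise. These error probabilities sum to $\Lambda$.

Allowing for the three sides of a triangle and the two orders of a pair, the covariances sum to at most $6\Lambda(2d\alpha+n_v\alpha^2)$. Multiplying by $1/\lambda_*\le2/\Lambda$ gives the result.\hfill$\square$

\begin{thebibliography}{99}

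\bibitem{BKV} P. Balachandran, E. D. Kolaczyk and W. D. Viles. On the propagation of low-rate measurement error to subgraph counts in large networks. arXiv:1409.5640.

\bibitem{B88} A. D. Barbour. Stein's method and Poisson process convergence. \emph{J. Appl. Probab.} 25A:175--184, 1988.

\bibitem{B05} A. D. Barbour. Multivariate Poisson-binomial approximation using Stein's method. In \emph{Stein's Method and Applications}, pages 131--142. Singapore University Press, 2005.

\bibitem{BH} A. D. Barbour and P. Hall. On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.} 95:473--480, 1984.

\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem{BU} A. D. Barbour and S. Utev. Solving the Stein equation in compound Poisson approximation. \emph{Adv. Appl. Probab.} 30:449--475, 1998.

\bibitem{CL} V. \v{C}ekanavi\v{c}ius and G. Liaudanskait\.{e}. Skellam compound Poisson approximation to the sums of symmetric Markov dependent random variables. arXiv:2404.17389.

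\bibitem{EPW} J. D. Esary, F. Proschan and D. W. Walkup. Association of random variables, with applications. \emph{Ann. Math. Statist.} 38:1466--1474, 1967.

\bibitem{GK} H. L. Gan and E. D. Kolaczyk. Approximation of the difference of two Poisson-like counts by Skellam. \emph{J. Appl. Probab.} 55, 2018. arXiv:1708.04018.

\bibitem{R} A. R\"ollin. On the optimality of Stein factors. arXiv:0706.0879.

\end{thebibliography}

\end{document}
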